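\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{theorem}{Theorem}
\newcommand{\HH}{{\mathbb H}}

\begin{document}

\begin{center}
{\Large\bf On compact hyperbolic Coxeter polytopes\\
with crystallographic dihedral angles.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\parbox{11cm}{\small {\it Abstract.}
We prove that a compact hyperbolic Coxeter polytope whose dihedral angles belong to $\{\pi/2,\pi/3,\pi/4,\pi/6\}$ has dimension at most $10$. The number of facets and the combinatorial type are arbitrary, and the reflection group is not assumed to be arithmetic.}
\end{center}

\tableofcontents

\section*{Introduction}

A convex polytope is called a Coxeter polytope if each of its dihedral angles has the form $\pi/m$ with integer $m$. Such polytopes are the fundamental chambers of discrete reflection groups. Spherical and Euclidean ones exist in every dimension. Hyperbolic ones do not, and a central problem of the subject is to find where they stop.

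For polytopes of finite volume, Prokhorov's bound $d\le 995$~\cite{Pr} has recently been lowered by Guo and Zheng~\cite{GZ} to $d\le 21$, which is attained by an example of Borcherds~\cite{Bo1}. The compact case is open. Vinberg~\cite{V1} proved that $d\le 29$, Kolpakov~\cite{K} improved this to $d\le 17$, and the examples of Bugaenko~\cite{Bu} reach dimension $8$.

More is known for particular classes of compact polytopes. Those with at most $d+4$ facets have dimension at most $8$; see Felikson and Tumarkin~\cite{FT} and the references there. If all Lann\'er subdiagrams have order $2$, then $d\le 13$ by Burcroff~\cite{Bur} and $d\le 12$ by Alexandrov~\cite{A}. Right-angled polytopes have $d\le 4$, see~\cite{PV}.

\bigskip

Call a Coxeter polytope {\it crystallographic} if its dihedral angles belong to $\{\pi/2,\pi/3,\pi/4,\pi/6\}$. These are exactly the polytopes whose Coxeter systems are those of Weyl groups of Kac--Moody algebras~\cite[Prop.~3.13]{Kac}. No condition is imposed on the distances between disjoint facets. We prove that {\it a compact crystallographic Coxeter polytope in $\HH^d$ has $d\le 10$} (Theorem~\ref{main}). In particular, hyperbolic Kac--Moody buildings with compact chambers have dimension at most $10$.

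This falls short of deciding whether $8$ is the largest dimension of a compact Coxeter polytope. The angles $\pi/5$ and $\pi/m$, $m\ge7$, are not covered, and we do not claim that $10$ is sharp for our class.

The proof starts from an idea used by Kolpakov~\cite{K}. At the vertex farthest from a given point there is a tangent vector of length less than $1$, and one bounds from below its projections to the components of the diagram of that vertex. Guo and Zheng~\cite{GZ} also work at an extremal vertex. We divide the hyperbolic cosine of the distance by a power of the order of the vertex stabilizer. With this weight, large components can be estimated one edge at a time. All numerical verifications are substitutions of finitely many entries of Table~\ref{inv} into explicit formulas. Decimal lower bounds are rounded down.

Section~\ref{prel} collects the facts we need about Coxeter diagrams. In Section~\ref{extr} we choose the vertex and describe the edges issuing from it. Sections~\ref{large} and~\ref{small} treat the large and the small components of its diagram. In Section~\ref{final} we add up the estimates.

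\section{Preliminaries}
\label{prel}

For the general facts in this section see~\cite{V2}.

\subsection*{Coxeter diagrams}

{\bf 1.}
Let $P\subset\HH^d\subset{\mathbb R}^{d,1}$ be a compact Coxeter polytope with diagram $\Sigma$. We identify the nodes of $\Sigma$ with the outer unit normals to the facets. For $e\ne f$ put $c(e,f)=-(e,f)$. If the facets meet at the angle $\pi/m$, then $c(e,f)=\cos\frac{\pi}{m}$, and for $m\ge3$ the nodes are joined by an edge with label $m$. The edge is {\it simple} if $m=3$, {\it double} if $m=4$, and {\it multiple} if $m\ge4$. If the facets are disjoint, then $c(e,f)>1$ and the edge is {\it dotted}. Thus
\begin{equation}
\label{gap}
c(e,f)\in\{0,\tfrac12\}\cup[\tfrac1{\sqrt2},\infty).
\end{equation}

The polytope $P$ is simple. Its faces of codimension $k$ correspond to the elliptic subdiagrams of order $k$, and $\Sigma$ has no parabolic subdiagrams. A minimal non-elliptic subdiagram is a {\it Lann\'er diagram}. If $P$ is crystallographic, the classification of Lann\'er diagrams leaves the following ones:
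\begin{itemize}
\item a dotted edge;
\item a triangle with at least one multiple edge;
\item a path with labels $(4,6)$ or $(6,6)$;
\item a cycle with labels $(3,3,3,4)$, $(3,4,3,4)$ or $(3,3,3,3,4)$.
\end{itemize}

{\bf 2.}
Let $S$ be an elliptic diagram with Gram matrix $G_S$ and Coxeter group $W(S)$. For $e\in S$ put
$$
\rho(S,e)=\sqrt{(G_S^{-1})_{ee}},\qquad
N(S,e)=\frac{|W(S)|}{|W(S\setminus e)|},\qquad
\mu(S,e)=\Bigl(\frac{N(S,e)}2\Bigr)^{1/10}.
$$
These numbers depend only on the connected component containing $e$, and are listed in Table~\ref{inv}. The nodes $e_1,\dots,e_k$ of $A_k$, $B_k$, $D_k$ are numbered along the diagram. The double edge of $B_k$ is $e_{k-1}e_k$, and the branch node of $D_k$ is $e_{k-2}$.

\begin{table}[htb]
\caption{The pairs $(\rho^2,N)$. In $E_k$ the last pair belongs to the branch node.}
\label{inv}
\begin{center}\small
\begin{tabular}{|l|l|}
\hline
$A_k$, node $e_j$ & $\bigl(2j(k+1-j)/(k+1),\ \binom{k+1}{j}\bigr)$\\
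$B_k$, $j<k$, and $D_k$, $j<k-1$ & $\bigl(2j,\ 2^j\binom kj\bigr)$\\
$B_k$, node $e_k$ & $(k,\ 2^k)$\\
$D_k$, nodes $e_{k-1},e_k$ & $(k/2,\ 2^{k-1})$\\
$G_2^{(6)}$ & $(4,6)$\\
$F_4$ & $(4,24)$ at the ends, $(12,96)$ inside\\
$E_6$ & $(8/3,27)$, $(4,72)$, $(20/3,216)$, $(12,720)$\\
$E_7$ & $(3,56)$, $(4,126)$, $(7,576)$, $(8,756)$,\\
 & $(12,2016)$, $(15,4032)$, $(24,10080)$\\
$E_8$ & $(4,240)$, $(8,2160)$, $(12,6720)$, $(16,17280)$,\\
 & $(24,60480)$, $(28,69120)$, $(40,241920)$, $(60,483840)$\\
\hline
\end{tabular}
\end{center}
\end{table}

The next lemma is read off from the table.

\begin{lemma}
\label{env}
Suppose that $|S|\le12$. Then

(1) $\mu\le0.82\rho+0.18/\rho\le\rho$;

(2) if $\rho\ge2$ and $e$ is a branch node or an end of a multiple edge, then $\mu\le0.642\rho$.
\end{lemma}

{\bf 3.}
We will minimize the form $Q(u)=u^TG_Su$ under lower bounds on the coordinates. Put $u_0=u_{k+1}=0$. Then
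$$
Q(u)=\tfrac12\sum_{j=0}^{k}(u_{j+1}-u_j)^2\ \text{ for }A_k,\qquad
Q(u)\ge\tfrac12\sum_{j=0}^{k-3}(u_{j+1}-u_j)^2\ \text{ for }B_k,D_k.
$$
Suppose that the lower bounds, interpolated linearly where none is given, form a concave sequence, which in the second case is also increasing. Then the corresponding sum is minimal at this sequence. Indeed, its gradient there is non-negative and vanishes in the unconstrained coordinates.

\subsection*{Faces of Coxeter polytopes}

\begin{prop}[\cite{Bo2}, Example~5.6; \cite{Al}, Th.~2.2]
\label{face}
The face of $P$ corresponding to an edge of $\Sigma$ with label $4$ or $6$ is a Coxeter $(d-2)$-polytope. Each of its dihedral angles equals $\pi/2$, $\pi/4$, or a dihedral angle of $P$.
\end{prop}

\begin{prop}[\cite{A}]
\label{free}
If all Lann\'er subdiagrams of $\Sigma$ are dotted edges, then $d\le12$.
\end{prop}

\begin{cor}
\label{red}
If there is a compact crystallographic Coxeter polytope of dimension at least $11$, then there is one of dimension $11$ or $12$.
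\end{cor}

\begin{proof}
For $d\ge13$ the diagram contains a Lann\'er diagram of order at least $3$, and hence a multiple edge. Pass to the corresponding face and repeat.
\end{proof}

\section{An extremal vertex}
\label{extr}

From now on $P$ is a compact crystallographic Coxeter polytope and $d=11$ or $12$. Fix a point $z\in\HH^d$. Choose a vertex $v$, with diagram $S$, at which
$$
\cosh\mathop{\rm dist}(z,v)\,\big/\,|W(S)|^{1/10}
$$
is maximal. Write $z=\cosh\mathop{\rm dist}(z,v)\,(v+x)$ with $x\in v^\perp$. For a connected component $K$ of $S$ let $x_K$ be the projection of $x$ to the span of $K$. Then
\begin{equation}
\label{budget}
\sum_K|x_K|^2=|x|^2<1.
\end{equation}
Our goal is to contradict this inequality.

Define $\lambda_e\in v^\perp$, $e\in S$, by $(\lambda_e,e')=-\delta_{ee'}$. These vectors point along the edges of $P$ at $v$. Their Gram matrix is $G_S^{-1}$, which has non-negative entries. Put
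$$
u_e=(x,\lambda_e),\qquad X_e=u_e/|\lambda_e|,
$$
so that $|x_K|^2=u^TG_Ku$.

Every node $f\notin S$ can be written as
$$
f=a_fv+b_f,\qquad a_f>0,\qquad b_f=\sum_{j\in S}c(f,j)\lambda_j,\qquad |b_f|^2=1+a_f^2.
$$
For distinct $f,g\notin S$ we get
\begin{equation}
\label{pair}
a_fa_g=c(f,g)+(b_f,b_g),\qquad (b_f,b_g)\ge0.
\end{equation}

The edge of $P$ in the direction $\lambda_e$ ends on a facet $f=f_e$, at a vertex with diagram $T=\langle S\setminus e,f\rangle$. The {\it target} of $e$ is the component of $T$ containing $f$, with $f$ marked. It consists of $f$ and at most three components of $S\setminus e$, which we call its {\it pieces}. When $e$ is fixed, we write $l$ for the length of the edge, $a=a_f$, and
$$
R=\rho(S,e),\quad M=\mu(S,e),\quad r=\rho(T,f),\quad m=\mu(T,f),
$$
$$
\kappa=\sum_{j\in S}c(f,j)\nu_j,\qquad\text{where }\ \nu_j=(\lambda_j,\lambda_e)/R^2.
$$
Here $\nu_e=1$. If a component $U$ of $S\setminus e$ is joined with $e$ by an edge $ee'$, then $\nu_j=c(e,e')(G_U^{-1})_{e'j}$ for $j\in U$. In particular, $\nu_{e'}\ge\frac12$. If $U=A_i$ is joined with $e$ at an end by a simple edge, the values of $\nu$ along $U$ are $\frac i{i+1},\dots,\frac1{i+1}$.

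Put $t(C,s)=(C-s)/\sqrt{C^2-1}$. This function increases with $C$ as long as $Cs\ge1$.

\begin{lemma}
\label{edge}
The projection of $b_f$ to the span of $S\setminus e$ has squared length $1-r^{-2}$. Moreover,
$$
\cosh l=\kappa Rr,\qquad \sinh l=ar,\qquad X_e\ge t(\cosh l,\,m/M).
$$
\end{lemma}

\begin{proof}
The first assertion follows from the definition of $r$. Let $\omega=\lambda_e/R$. Then $(b_f,\omega)=\kappa R$, and so $\kappa^2R^2-a^2=r^{-2}$. The other end $w=v\cosh l+\omega\sinh l$ of the edge is orthogonal to $f$, whence $\tanh l=a/(\kappa R)$. This gives both equalities. By the choice of $v$,
$$
\cosh l-X_e\sinh l=\frac{\cosh\mathop{\rm dist}(z,w)}{\cosh\mathop{\rm dist}(z,v)}\le\Bigl(\frac{|W(T)|}{|W(S)|}\Bigr)^{1/10}=\frac mM. \qedhere
$$
\end{proof}

\begin{lemma}
\label{crit}
(1) Let $R>1$, $1\le\eta\le\kappa r$, $0<\theta<1$ and $\gamma=(RM-\theta)/R^2$. If
\begin{equation}
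\label{test}
m\le\theta\eta+\frac{\gamma}{\eta\bigl(1+\sqrt{1-(\eta R)^{-2}}\,\bigr)},
\end{equation}
in particular if $m\le\theta\eta+\gamma/(2\eta)$, then $u_e\ge R-\theta/M$.

(2) If $M<y\le\kappa R$ and $yM-0.82\ge0.36y^2$, then $X_e\ge1-0.82/(yM)$.

(3) If $a\ge3/2$, then $X_e>0.45$.
\end{lemma}

\begin{proof}
The inequality $t(C,s)\ge1-\varepsilon$ is equivalent to
$$
s\le\varepsilon C+(1-\varepsilon)\big/\bigl(C+\sqrt{C^2-1}\,\bigr).
$$
For (1), monotonicity allows us to take $C=\eta R$; put $\varepsilon=\theta/(RM)$. For (2), take $C=yr$ and use Lemma~\ref{env}(1). For (3), we may take $M=1$ and $a=3/2$. Then $\cosh l-\sinh l>0.18/r$, so $X_e\ge1-0.82/1.5$.
\end{proof}

Every Lann\'er subdiagram $L$ of $\langle S,f\rangle$ contains both $e$ and $f$. We say that $e$ has {\it type} (D), (T), (P) or (C) if $L$ can be chosen to be a dotted edge, a triangle, a path or a longer cycle, respectively, giving preference in this order.

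\begin{lemma}
\label{types}
(1) In type {\rm(D)}, $\kappa>1$. In type {\rm(T)}, $\kappa\ge0.957$ if $ef$ is multiple; otherwise $\kappa\ge0.853$ and $f$ is an end of a multiple edge of the target.

(2) If $e$ has type {\rm(P)} and is incident in $S$ to a simple edge but to no multiple one, then the target is $G_2^{(6)}$ and $\kappa r\ge\sqrt2$.

(3) Suppose that $e$ has type {\rm(C)} and $L\setminus f$ is a chain $p_1,\dots,p_q$ with simple edges, where $fp_1$ is the double edge. Then $f$ is joined only with $p_1$ and $p_q$, and $p_1$ is a leaf of $S$. If $q=4$, then $p_4$ is a leaf too, and $p_2$ has valency $2$.
\end{lemma}

\begin{proof}
(1) follows from $\nu_{e'}\ge\frac12$. In (2), $f$ is the middle node of $L$. The label of $ef$ is not $6$, since otherwise we obtain a triangle or $\widetilde G_2$. In (3), all subdiagrams of $\langle S,f\rangle$ of order $3$ are elliptic. So a further neighbor of $f$ or $p_1$ produces $\widetilde B_3$. For $q=4$, a further neighbor of $p_4$ produces $\widetilde F_4$ or $\widetilde C_3$, and a further neighbor of $p_2$ produces $\widetilde B_4$.
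\end{proof}

Four configurations need separate treatment. A component $A_2$, $A_3$ or $A_4$ of $S$ is {\it special} if some node $f$, joined with no other component, closes it to a cycle with one double edge and all other edges simple. Two isolated nodes of $S$ form a {\it special pair} if some $f$ is joined with them by edges with labels $4$ and $6$, and with no other node of $S$. In each case $f=f_e$ for all the nodes $e$ involved, and Lemma~\ref{edge} gives the following.

\begin{center}\small
\begin{tabular}{|c|c|l|c|}
\hline
 & $a_f^2$ & lower bounds for $X_e$ & contribution to $|x|^2$\\
\hline
pair & $1/4$ & $0.216,\ 0.298$ & $\ge0.135$\\
$A_2$ & $0.4714\dots$ & $0.348,\ 0.375$ & $\ge0.174$\\
$A_3$ & $0.4785\dots$ & $0.366,\ 0.459,\ 0.408$ & $\ge0.256$\\
$A_4$ & $0.4828\dots$ & $0.3770,\ 0.4998,\ 0.5619,\ 0.4236$ & $\ge0.362$\\
\hline
\end{tabular}
\end{center}

There is at most one special configuration in $S$. Indeed, two of them would give $(b_f,b_g)=0$ and $0<a_fa_g<\frac12$, contrary to~(\ref{gap}) and~(\ref{pair}).

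\section{Components of order at least 4}
\label{large}

\begin{lemma}
\label{branch}
Let $e$ be the branch node of a component $D_k$ or $E_k$, or the node $e_{k-2}$ of a component $B_k$, $k\ge4$. Then $u_e\ge R-0.86/M$, unless the component is $B_4$ and $f_e$ closes it to a Lann\'er diagram.
\end{lemma}

\begin{proof}
For $\theta=0.86$ all these nodes have $\gamma\ge0.42$. So it suffices to check that $m\le0.86\eta+0.21/\eta$. For $\kappa\ge0.957$ this follows from Lemma~\ref{env}(1). In the remaining part of type (T) it follows from Lemma~\ref{env}(2) if $r\ge2$, and by substitution if $r^2=2$ or $3$. Type (P) is immediate. Suppose that $e$ has type (C).

\medskip\noindent
{\bf Case 1:} the component is $D_k$ or $E_k$. By Lemma~\ref{types}(3) there are three possibilities.

If $q=3$ and $e=p_2$, the target is $(B_j,e_{j-1})$. Either $j=3$ and $\kappa\ge0.603$, or $j\ge4$, $\kappa\ge0.686$ and $m\le0.55r$.

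If $q=3$ and $e=p_3$, the target is $(B_3,e_3)$ and $\kappa\ge0.735$.

If $q=4$, then $e=p_3$, the target is $F_4$ with $r^2=12$, and $\kappa\ge0.485$.

The inequality holds in each case.

\medskip\noindent
{\bf Case 2:} the component is $B_k$. If all edges of $L\setminus f$ were simple, Lemma~\ref{types}(3) would give $q=3$ and $p_1=e_1$, and $\langle f,e_2,\dots,e_k\rangle$ would be parabolic. So $L\setminus f$ is $B_3$ or $B_4$. In the first case $\kappa\ge0.853$ and the target is $(B_j,e_{j-2})$. In the second case $\kappa\ge0.353+\frac{k-3}{2k-4}$, $r=R$ and $m=M$. The inequality holds except in the second case with $k=4$.
\end{proof}

\begin{cor}
\label{exc}
We have $|x_K|^2\ge0.441$ for $K=B_4,D_4,F_4$, and $|x_K|^2\ge0.573$ for $K=B_k,D_k$, $k\ge5$. For $K=E_6,E_7,E_8$ the bounds are $0.743$, $0.855$, $0.936$.
\end{cor}

\begin{proof}
Apply $|x_K|^2\ge X_e^2$ to the node of Lemma~\ref{branch}. In the excluded case, $f$ is joined only with $e_1$ and $e_4$, and it ends all four edges of $P$ corresponding to $K$. Lemma~\ref{edge} gives $u_1\ge0.835$ and $u_2\ge1.287$, so $|x_K|^2\ge0.45$.

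For $F_4$ let $e$ be an inner node. The numbers $R\nu_j$ are $1.732\dots$, $3.464\dots$, $3.265\dots$, $1.632\dots$ The node $f_e$ has either two neighbors in $K$, or a multiple or dotted edge to an inner node. Hence $\kappa R\ge1.68$, and Lemma~\ref{crit}(2) gives $X_e\ge0.668$.
\end{proof}

Choose a {\it leading} component of $S$ as follows. It has maximal order; if possible it is not of type $A$; and if possible it is not special.

\begin{table}[htb]
\caption{Estimates for the leading component.}
\label{lead}
\begin{center}\small
\begin{tabular}{|ll|ccccccc|c|}
\hline
 & $k$ & 4&5&6&7&8&9&10&11, 12\\
\hline
$A_k$ & $\theta$ & .76&.75&.74&.74&.73&.73&.73&.75\\
 & $|x_K|^2\ge$ & .435&.557&.668&.760&.854&.931&1&1\\
\hline
$B_k,D_k$ & $\theta$ & &&.75&.74&.73&.73&.70&.75\\
 & $|x_K|^2\ge$ & &&.712&.804&.879&.940&1&1\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{lemma}
\label{chain}
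Suppose that the leading component $K$ is not special and appears in Table~\ref{lead}. Let $e$ be any node of $K=A_k$, or one of the nodes $e_1,\dots,e_{k-4}$ of $K=B_k,D_k$. Then $u_e\ge R-\theta/M$, with $\theta$ as in the table.

For any non-special component $K=A_4,A_5,A_6$, leading or not, the same holds with $\theta=0.79$.
\end{lemma}

\begin{proof}
We list the possible targets together with lower bounds for $\kappa$, and substitute them into~(\ref{test}). Nothing needs to be computed when $m\le\theta\kappa r$. This covers type (P). By Lemma~\ref{env}(1), we may also disregard all cases with $\kappa\ge1.2$.

\medskip\noindent
{\bf Case 1:} type (D), and $f$ is not joined with $K\setminus e$. Take $\eta=r$. The pieces of the target are components of $S$ other than $K$. So the target has order at most $13-k$, and if $K$ is leading its pieces are restricted by the choice of $K$. Inequality~(\ref{test}) holds for all these entries of Table~\ref{inv}. For example, let $e$ be an end of $A_4$. For $\theta=0.76$ and $r=1$ it reads $1\le1.002\dots$ For $\theta=0.79$ and the target $(D_9,e_1)$ it reads $1.245\ldots\le1.26\dots$

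\medskip\noindent
{\bf Case 2:} type (D) with $f$ joined with $K\setminus e$, or type (T) with $ef$ multiple. If $K=B_k$ or $D_k$ and $f$ is joined with the component of $K\setminus e$ containing $e_k$, then $\kappa\ge1.2$. So we may assume that the pieces lying in $K$ are chains.

Suppose that there is one such piece, $A_i$. Then the target has order at most $i+13-k$. If $f$ is joined with an inner node of the piece, then $\kappa\ge1+\frac1{i+1}$. If $f$ is joined with an end, then
$$
\kappa\ge0.957,\ 1.04,\ 1.08\ \text{ for }i=1,2,3,\qquad
\kappa\ge1+\tfrac1{2i+2}\ \text{ for }i\ge4.
$$
Again~(\ref{test}) holds for all such targets. For example, for the target $A_2$ we have $m<1.042$, while the right-hand side exceeds $1.05$.

If there are two such pieces, then $K=A_k$ and $\kappa\ge1$. Either the target is $A_k$ with $r=R$ and $m=M$, and~(\ref{test}) holds with $\eta=R$; or $\kappa\ge1.2$; or $m\le0.66r$.

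\medskip\noindent
{\bf Case 3:} type (T) with $ef$ simple. Let $e'$ be the third node of the triangle. If $e'$ is not a leaf of $K$, then $\kappa\ge0.97$ and $m\le0.664r$. If it is a leaf, then $\kappa\ge0.853$, and either the target is $B_2$ or $m\le0.6r$. In each case~(\ref{test}) holds.

\medskip\noindent
{\bf Case 4:} type (C). All edges of $L\setminus f$ are simple, so Lemma~\ref{types}(3) applies. For $K=B_k,D_k$ it forces $q=3$ and $p_1=e_1$. Then $\langle f,e_2,\dots,e_k\rangle$ is parabolic, which is impossible. So $K=A_k$, and $q=3$ since $K$ is not special. For $e=p_1,p_2,p_3$ the targets are $(D_k,e_k)$, $(B_k,e_{k-1})$, $(B_3,e_3)$, and $\kappa$ is at least
$$
0.707+\tfrac{k-2}{2k},\qquad 0.353+\tfrac{k-2}{2k-2},\qquad 0.735,
$$
respectively. Inequality~(\ref{test}) holds. The closest case is $e=p_3$ in $A_6$, where it reads $1.1486\ldots\le1.149\dots$
\end{proof}

The bounds for $|x_K|^2$ in Table~\ref{lead} now follow as explained in Section~\ref{prel}. For $B_k$ and $D_k$ we use Lemma~\ref{branch} as well. For instance, for $A_{10}$ the bounds for $u_1,\dots,u_5$ are
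$$
0.7328,\quad 1.2849,\quad 1.6193,\quad 1.8181,\quad 1.9118,
$$
which gives $|x_K|^2>1.001$. For $B_{10}$ and $D_{10}$ the bounds for $u_1,\dots,u_6,u_8$ are
$$
0.858,\quad 1.553,\quad 2.071,\quad 2.495,\quad 2.857,\quad 3.174,\quad 3.638,
$$
which gives $|x_K|^2>1.002$. With $\theta=0.79$ we obtain $|x_K|^2\ge0.406$ for a non-special $A_4$, and $|x_K|^2\ge0.517$ for $A_5$ and $A_6$.

\section{Components of order at most 3}
\label{small}

By Table~\ref{lead} and~(\ref{budget}), every component of $S$ has order at most $9$.

\begin{lemma}
\label{three}
A non-special component $K$ of order $3$ has $|x_K|^2\ge0.285$. If all components have order at most $3$, or if $K=B_3$, then $|x_K|^2\ge0.3$.
\end{lemma}

\begin{proof}
Let $K=A_3$. Type (C) does not occur, and the other types are described as in the proof of Lemma~\ref{chain}. Lemma~\ref{edge} gives $X_e\ge0.394$ at the ends and $X_e\ge0.503$ in the middle; the worst targets are $(B_{10},e_1)$ and $(D_{10},e_1)$. If all components have order at most $3$, the bounds are $0.412$ and $0.518$, and the worst case is $r=1$.

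Let $K=B_3$ and $e=e_2$. We show that $X_e\ge0.55$. If $\kappa\ge0.853$, apply Lemma~\ref{crit}(2) with $y=1.7$. Otherwise $e$ has type (P) with target $G_2^{(6)}$, or type (C); in both cases $\kappa\ge0.603$. Either the target is $(A_3,e_2)$ and $X_e\ge0.559$, or Lemma~\ref{env}(2) applies and $X_e\ge1-0.642/(1.206M)>0.55$.
\end{proof}

Two components of order at least $3$ cannot have total order $10$ or more. Indeed, we may take one of them to be leading, and then they contribute at least $0.760+0.256$, $0.668+0.362$ or $0.557+0.517$ to~(\ref{budget}).

Define the {\it main part} $S_0$ of $S$ as follows. It is empty if all components have order at most $3$. If $S$ has components of orders $5$ and $4$, it is their union. Otherwise it is the leading component. The possibilities are the rows of Table~\ref{rows}, where $Q_0$ is the bound already obtained for the contribution of $S_0$. From now on $\varphi,\xi,\xi_0,\delta$ are taken from the row of $S$.

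\begin{table}[htb]
\caption{The main part and the constants attached to it.}
\label{rows}
\begin{center}\small
\begin{tabular}{|l|c|ccc|c|c|}
\hline
$S_0$ & $Q_0$ & $\varphi$ & $\xi$ & $\xi_0$ & $\delta$ & $Q_0+(11-|S_0|)\varphi-\delta$\\
\hline
empty & 0 & .098&.070&.047&.077&1.001\\
special $A_4$ & .362&.095&.067&.045&.026&1.001\\
$A_4$ & .435&.094&.067&.045&.087&1.006\\
$A_5$ & .557&.092&.061&.043&.087&1.022\\
$A_6$ & .668&.083&.055&.040&.071&1.012\\
$A_7$ & .760&.078&.050&.037&.069&1.003\\
$A_8$ & .854&.070&.046&.034&.060&1.004\\
$A_9$ & .931&.061&.042&.032&.048&1.005\\
$B_4,D_4,F_4$ & .441&.094&.057&.045&.097&1.002\\
$B_5,D_5$ & .573&.085&.047&.045&.078&1.005\\
$B_6,D_6$ & .712&.075&.039&.045&.066&1.021\\
$B_7,D_7$ & .804&.070&.033&.045&.062&1.022\\
$B_8,D_8$ & .879&.057&.028&.045&.041&1.009\\
$B_9,D_9$ & .940&.045&.024&.045&.021&1.009\\
$E_6$ & .743&.064&.056&.045&.038&1.025\\
$E_7$ & .855&.049&.049&.045&.023&1.028\\
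$E_8$ & .936&.049&.049&.045&.023&1.060\\
orders $5$ and $4$ & .919&.083&.047&.043&.076&1.009\\
\hline
\end{tabular}
\end{center}
\end{table}

In the next two lemmas we run through the targets whose pieces are available in the given row. Components outside $S_0$ have order at most $4$ if $|S_0|=4$, at most $2$ if $S_0$ is connected of order at least $7$, and at most $3$ otherwise.

\begin{lemma}
\label{two}
A non-special component $K\not\subset S_0$ of order at least $2$ has $|x_K|^2\ge\varphi|K|$.
\end{lemma}

\begin{proof}
Orders $3$ and $4$ have been treated above.

\medskip\noindent
{\bf Case 1:} $K=B_2$ or $G_2^{(6)}$. For a node of $B_2$, either $\kappa\ge0.853$, or $\kappa\ge0.612$ and the target is $G_2^{(6)}$. Moreover, $\kappa\ge0.866$ if $r=1$. For a node of $G_2^{(6)}$ we have $\kappa R\ge1.22$. If all components have order at most $6$, Lemma~\ref{edge} gives $X_e\ge0.41$ for $B_2$ and $X_e\ge0.45$ for $G_2^{(6)}$. Hence $|x_K|^2\ge0.196$. In the other rows the bounds are $0.38$ and $0.42$, so $|x_K|^2\ge0.169>2\varphi$.

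\medskip\noindent
{\bf Case 2:} $K=A_2=\langle e,e'\rangle$. Since $|x_K|^2\ge(X_e+X_{e'})^2/3$, it suffices to show that $X_e+X_{e'}\ge2\tau$, where $\tau=\sqrt{3\varphi/2}$. Substitute the bounds of Lemma~\ref{types} into Lemma~\ref{edge}. If $\langle K,f\rangle$ is a triangle with labels $(3,3,4)$, the target has a piece outside $K$, because $K$ is not special. We obtain $X_e\ge\tau$ with two possible exceptions, both of type (D):
$$
r=1,\quad X_e>0.3367;\qquad\qquad r^2=4/3,\quad\varphi=0.098,\quad X_e>0.377.
$$
Apart from these, the closest case is the target $(A_4,e_1)$ in the first row. There $t=0.38342\dots$ and $\tau=0.38340\dots$

Suppose that $X_e<\tau$. Then $f_e\ne f_{e'}$. For non-negative combinations $b,b'$ of the vectors $\lambda_j$ we have $(b,b')\ge\frac12(b,\lambda_e)(b',\lambda_{e'})/R^2$, as one sees on the basis. So~(\ref{pair}) yields
$$
\tanh l\,\tanh l'\ge\tfrac12,
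$$
where $l'$ is the length of the edge corresponding to $e'$. The assumption $X_e<\tau$ bounds $l$ from above, and hence $l'$ from below.

For $\varphi=0.098$, the first exception gives $\cosh l'>1.845$ and $X_{e'}>0.432$. The second gives $\cosh l'>1.5$ and $X_{e'}>0.4$. For $\varphi\le0.095$ only the first exception occurs, and only if $\varphi>0.075$. It gives $\cosh l'>1.93$ and $X_{e'}\ge2\tau-0.3367$. In all cases $X_e+X_{e'}\ge2\tau$.
\end{proof}

Let $I$ be the set of isolated nodes of $S$ of type (D). For $e\in I$ write $a_e=a_{f_e}$. Call $e$ {\it plain} if $f_e$ is joined with no other isolated node of $S$. By Lemma~\ref{edge},
\begin{equation}
\label{iso}
a_e^2>1-r^{-2},\qquad X_e\ge\frac{\sqrt{1+a_e^2r^2}-m}{a_er},
\end{equation}
and the last expression increases with $a_e$.

\begin{lemma}
\label{one}
An isolated node outside $I$ which is not in a special pair has $X_e^2\ge\varphi$. For $e\in I$:

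(1) if $a_e^2\ge1/\sqrt2$, then $X_e^2\ge\varphi$;

(2) if $a_e^2\ge1/2$, then $X_e^2\ge\xi$, and $X_e^2\ge\min(\varphi,0.0888)$ unless $e$ is plain;

(3) if $1/\sqrt8\le a_e^2\le1/2$, then $X_e^2\ge\xi_0$;

(4) if $1/9\le a_e^2\le1/\sqrt8$, then $X_e^2\ge0.026$.
\end{lemma}

\begin{proof}
An isolated node outside $I$ has type (P). If it is not in a special pair, the edge $ef$ has label $6$, and no simple edge joins $f$ with $S$. So $\kappa=\sqrt3/2$, and the target is $G_2^{(6)}$ or $(B_j,e_j)$ with $3\le j\le10$. This gives $X_e^2\ge0.098$.

Statements (1)--(4) are substitutions of Table~\ref{inv} into~(\ref{iso}). In (3) and (4) we have $r^2<2$, so the target is $(A_j,e_1)$. If $e$ is not plain and $a_e^2<1/\sqrt2$, the target is $A_2$, $B_2$ or $(A_j,e_2)$.
\end{proof}

\begin{lemma}
\label{few}
(1) For distinct $e,e'\in I$ we have $a_ea_{e'}\ge\frac12$. In case of equality, $f_ef_{e'}$ is a simple edge and $(b_{f_e},b_{f_{e'}})=0$.

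(2) Let $e_0\in I$ have the least value of $a_e$. Let $I'$ be the set of $e\in I$ with $a_e^2<1/\sqrt2$, with $e_0$ removed if $a_{e_0}^2\le\frac12$. Then $|I'|\le3$, and at most one node of $I'$ is plain.
\end{lemma}

\begin{proof}
Write $f=f_e$, $f'=f_{e'}$ and $B=(b_f,b_{f'})$. Call $e$ and $e'$ {\it related} if $f$ is joined with $e'$ or $f'$ is joined with $e$. For related nodes $B>\frac12$. For unrelated ones, Lemma~\ref{edge}, (\ref{iso}) and the Cauchy--Schwarz inequality give $B<a_ea_{e'}$, so $c(f,f')\ge\frac12$. This proves (1).

All nodes of $I'$ have $a_e^2\ge\frac12$. If two of them had $a_e^2=\frac12$, so would $e_0$, and the three nodes $f_e$ would form $\widetilde A_2$. Hence $\frac12<a_ea_{e'}<1/\sqrt2$ for distinct $e,e'\in I'$.

We claim that such $e$ and $e'$ are related. Otherwise $ff'$ is a simple edge and $0<B<0.208$. Then $f$ and $f'$ are joined with a common component of $S$, and form a cycle with a path in it. The cycle is not parabolic, so it has a multiple edge. Since $1-r^{-2}<1/\sqrt2$ for both nodes, the component is $A_1$, $A_2$ or $B_2$. In these cases $B\ge\sqrt2/6>0.208$, which proves the claim. In particular, at most one node of $I'$ is plain.

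For $e\in I'$ the node $f_e$ is joined with at most two isolated nodes other than $e$. If there are two, both edges are simple and $f_e$ has no further neighbors in $S\setminus e$. Four nodes of $I'$ would form six related pairs, so two of them, say $e$ and $e'$, would be of this kind. Let $f$ be joined with $e'$, and put $c'=c(e',f')>1$. Then $a_e^2>\frac12$ and $a_{e'}^2=c'^2-\frac12>c'^2/2$, so $a_ea_{e'}>c'/2$. Thus the right-hand side of~(\ref{pair}) contains a non-zero term besides $c'/2$. Any such term is at least $\frac14$. Hence $a_ea_{e'}>\frac34$, a contradiction.
\end{proof}

\section{Absence of polytopes in dimensions $\ge11$}
\label{final}

\begin{theorem}
\label{main}
For $d\ge11$, the space $\HH^d$ contains no compact Coxeter polytope with all dihedral angles in $\{\pi/2,\pi/3,\pi/4,\pi/6\}$.
\end{theorem}

\begin{proof}
Suppose that $P$ is such a polytope. By Cor.~\ref{red} we may assume that $d=11$ or $12$. For a component $K\not\subset S_0$ call $\max(0,\varphi|K|-|x_K|^2)$ its {\it deficit}. If the total deficit is at most $\delta$, the last column of Table~\ref{rows} contradicts~(\ref{budget}). By Lemmas~\ref{two} and~\ref{one}, deficits come only from a special configuration and from nodes $e\in I$ with $a_e^2<1/\sqrt2$. In all rows except the first two,
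\begin{equation}
\label{delta}
\delta\ge(\varphi-\xi_0)+(\varphi-\xi)+2\max(0,\varphi-0.0888).
\end{equation}
Put $a_0=a_{e_0}$, and $a_0=\infty$ if $I$ is empty.

\bigskip\noindent
{\bf Case 1:} $S$ has a special component $K$. Let $g$ be the node closing it to a cycle. Then $(b_g,\lambda_j)\ge1.08$ for all $j\in K$. By~(\ref{pair}), $a_ea_g\ge\frac12$ for every $e\in I$, so $a_e^2>0.517$. If $f_e$ is joined with $K$, then $a_ea_g\ge0.54$ and $a_e^2>0.6$.

Outside the first two rows, either $K\subset S_0$ or the deficit of $K$ is at most $\varphi-\xi_0$. By Lemmas~\ref{one} and~\ref{few} and by~(\ref{delta}), the total deficit is at most $\delta$.

In the first two rows, the above bounds for $a_e$ and~(\ref{iso}) give $X_e^2\ge0.074$ for a plain node of $I'$, and $X_e^2\ge0.0929$ for the others. The total deficit is at most $0.038+0.024+2\cdot0.0051$ in the first row, and at most $0.021+2\cdot0.0021$ in the second. Both numbers are less than $\delta$.

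\bigskip\noindent
{\bf Case 2:} $S$ has a special pair. The corresponding node $g$ has $a_g=\frac12$. Let $e\in I$. By~(\ref{pair}), either $a_e^2\ge\frac34$, or $a_e^2=\frac12$ and $f_e$ is joined by a simple edge with the end of the double edge at $g$. By Lemma~\ref{few}(1) the latter happens for at most one $e$. For this node $r^2=4/3$ and $X_e^2\ge0.093$. Since the pair contributes at least $0.135$, the components outside $S_0$ fall short of $\varphi|S\setminus S_0|$ by at most
$$
\max(0,2\varphi-0.135)+\max(0,\varphi-0.093)\le\delta,
$$
and we obtain the same contradiction.

\bigskip
In the remaining cases there is no special configuration.

\bigskip\noindent
{\bf Case 3:} $a_0^2\ge1/\sqrt8$. Outside the first row, Lemmas~\ref{one} and~\ref{few} and~(\ref{delta}) suffice. In the first row we use~(\ref{iso}) more carefully.

If $a_0^2\ge0.47$, then $X_{e_0}^2\ge0.068$. The total deficit is at most $0.030+0.028+2\cdot0.0092<\delta$.

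If $a_0^2<0.47$, then $a_e^2>0.531$ on $I'$. Hence $X_e^2\ge0.077$ for a plain node of $I'$, and $X_e^2\ge0.096$ for the others. The total deficit is at most $0.051+0.021+2\cdot0.002<\delta$.

\bigskip\noindent
{\bf Case 4:} $1/9\le a_0^2<1/\sqrt8$. By Lemma~\ref{few}(1), the set $I'$ is empty. The total deficit is at most $\varphi-0.026\le\delta$.

\bigskip\noindent
{\bf Case 5:} $a_0<1/3$. By~(\ref{iso}), the only neighbor of $f_{e_0}$ in $S$ is $e_0$. So~(\ref{pair}) gives $a_0a_f\ge\frac12$ for every other node $f\notin S$. By Lemma~\ref{crit}(3), $X_e>0.45$ for all $e\ne e_0$. It follows that $|x_K|^2\ge|K|/10$ for $K=A_3$ and for every component $K\ne\{e_0\}$ of order at most $2$. The same holds for all other components by Lemma~\ref{three} and Section~\ref{large}. Thus $|x|^2\ge(d-1)/10\ge1$, contrary to~(\ref{budget}).
\end{proof}

\end{document}
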